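# Statistical Mechanics versus Thermodynamics on the Mesoscopic Scale to All Orders in the Level Spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule for the canonical free energy of non-interacting electrons with an arbitrary spectrum. It yields the difference between statistical mechanics and thermodynamics to all orders in the ratio of level spacing to temperature, with a rigorous error bound. For Wigner–Dyson and Poisson statistics the optimally truncated series for the free energy is exponentially accurate. We evaluate the average heat capacity beyond the previously known orders, and correct the known terms.

PACS numbers: 71.10.Ca, 73.23.-b, 05.30.Fk

The average properties of a small conductor depend on whether its electron number or its chemical potential is held fixed. This distinction between the canonical (CE) and grandcanonical (GCE) ensembles governs the heat capacity of metallic grains [1,2] and the persistent current in rings [3]. The CE is solvable for equidistant levels [2]. For irregular spectra it is usually treated in the saddle point approximation or numerically [4].

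Kamenev and Gefen [5,6] separated two sources of the difference between the ensembles at temperatures $T$ above the mean level spacing $\Delta$. One is quenched disorder. The other is that the Legendre transformation of thermodynamics (TD) only approximates the free energy of statistical mechanics (SM). They arranged both effects in families of diagrams, $w=0,1,2,\dots$, each with infinitely many members. They kept the two-loop member of each family and evaluated $w=0$, the Altshuler–Shklovskii term [7], and $w=1$. They noted that beyond this point the discarded diagrams are as large as the retained ones. Their expansion is formal and has no remainder estimate.

Our aim here is to complete this program. We begin with an exact sum rule, Eq. (3). It leads to an expansion with an error bound valid for *every* spectrum, Eq. (7), and to its disorder average, Eq. (8). In this expansion each family is summed over all loops into a single local functional of the density of states, Eq. (11). We then obtain the heat capacity through third order in $\Delta/T$ for all three Dyson classes, fifth order for the unitary class, and fourth order for Poisson levels.

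We set $k_B=\Delta=1$ and $h=1/T$. The letters $A$ and $c$ denote large and small positive constants, which may change from line to line. Through Eq. (8) they are absolute.

Consider spinless fermions on levels $\epsilon_1\le\dots\le\epsilon_M$. Let $F_N$ be the *canonical free energy* and $E_N$ the ground state energy. With $x=\mu/T$, the mean and the variance of the particle number in the GCE are

$$n=\sum_jp_j,\qquad v=n'=\sum_jp_j(1-p_j),\qquad p_j=\frac1{1+e^{\epsilon_j/T-x}} .\tag{1}$$

Primes always denote $d/dx$. Since $n$ increases from $0$ to $M$, it can serve as the independent variable. The TD free energy $\Phi(n)=\Omega+\mu n$ obeys $d\Phi/dn=\mu$ and $d^2\Phi/dn^2=T/v$, with $\Phi(0)=0$ and $\Phi(M)=\sum_j\epsilon_j$. Let $P_N$ be the probability of finding exactly $N$ particles in the GCE tuned to $n=N$, with $P_0=P_M=1$. Then

$$F_N=\Phi(N)-T\ln P_N .\tag{2}$$

The chemical potential in Eq. (2) is sample specific. We eliminate it by summing over $N$, before any expansion is made. Two integrations by parts give

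$$\int_0^M\Phi\,dn=\frac M2\sum_j\epsilon_j-\frac12\int n(M-n)\,d\mu .$$

Here $n(M-n)=\sum_{i,j}p_i(1-p_j)$, and

$$\int p_i(1-p_j)\,d\mu=\max(\epsilon_j-\epsilon_i,0)+U(\epsilon_i-\epsilon_j),\qquad U(\epsilon)=\frac{|\epsilon|}{e^{|\epsilon|/T}-1},$$

with $U(0)=T$. At $T=0$ the same formulas hold with $U=0$, and $\Phi$ becomes the polygon through the points $(N,E_N)$.

We subtract the two cases and pass from integrals to sums by the trapezoidal rule. The rule is exact for the polygon. For $\Phi$ the trapezoidal sum exceeds the integral by $\frac12\int\{n\}(1-\{n\})(T/v)\,dn$, where $\{n\}$ is the fractional part of $n$. Hence, at any temperature,

$$\sum_{N=0}^M(F_N-E_N)=-\frac12\sum_{i,j}U(\epsilon_i-\epsilon_j)+T\int_0^M\frac{\{n\}(1-\{n\})}{2v}\,dn-T\sum_{N=0}^M\ln P_N .\tag{3}$$

We next turn to the *expansion of $P_N$*. The method is the classical one of steepest descent [8], but we need control of both the order and the spectrum. Define $\varphi(z)$ by

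$$\partial_z^2\varphi=v(x+z)/v(x),\qquad\varphi(0)=\partial_z\varphi(0)=0 .$$

Then $v\varphi$ generates the cumulants of $\hat N-n$, and at $n=N$

$$P_N=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{v\varphi(i\theta)},\qquad\big|e^{v\varphi(i\theta)}\big|\le e^{-v(1-\cos\theta)} .\tag{4}$$

The inequality follows from $|1-p+pe^{i\theta}|^2=1-2p(1-p)(1-\cos\theta)$. Writing $[z^m]$ for a Taylor coefficient, we introduce $q_0=1$ and

$$q_k=(-1)^k(2k-1)!!\,[z^{2k}]\Big(\frac{2\varphi}{z^2}\Big)^{-k-1/2},\qquad\sum_{k\ge1}a_ks^k=-\ln\sum_{k\ge0}q_ks^k .\tag{5}$$

The second relation is one of formal series. Each $a_k$ is a universal polynomial in $v'/v,\dots,v^{(2k)}/v$. We claim that for every integer $K\ge1$ and $v\ge AK$,

$$|\ln P_N+G_K|\le\Big(\frac{AK}v\Big)^K,\qquad G_K=\frac12\ln(2\pi v)+\sum_{k=1}^{K-1}\frac{a_k}{v^k} .\tag{6}$$

The proof has three steps.

(i) We have $v=\sum_ju(x-\epsilon_j/T)$ with $u(x)=1/[4\cosh^2(x/2)]$. For real $y$ and complex $|z|\le1$,

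$$\left|\frac{\cosh[(y+z)/2]}{\cosh(y/2)}-1\right|\le e^{|z|/2}-1<0.65 .$$

Thus $v(x+z)/v(x)$ is analytic in the unit disc and equals $1+O(|z|)$, uniformly in the spectrum. It follows that $|2\varphi/z^2-1|\le1/2$ for $|z|\le c$, even if $x$ is given a complex shift of modulus at most $c$. Cauchy's inequality yields $|q_k|\le(Ak)^k$, also at such shifted points.

(ii) The map $y=z(2\varphi/z^2)^{1/2}$ has an analytic inverse $z(y)=y+O(y^2)$. Its derivative $\dot z$ is bounded by $A$ on a disc $|y|\le2r$, where $r$ is a small absolute constant. In Eq. (4) the range $|\theta|>r$ contributes $O(e^{-cv})$. We deform the remaining contour onto the curve $z(iy)$, $-r\le y\le r$. The two connecting segments have length $O(r^2)$, and $\mathrm{Re}\,\varphi\le-r^2/4$ on them. Therefore

$$P_N=\int_{-r}^{r}\frac{dy}{2\pi}\,e^{-vy^2/2}\,\dot z(iy)+O(e^{-cv}).$$

By Lagrange inversion, $[y^m]\dot z=[z^m](2\varphi/z^2)^{-(m+1)/2}$. Extend $\dot z(iy)$ by zero outside $[-r,r]$. On the whole real axis it then differs from its Taylor polynomial of degree $2K-1$ by at most $A(|y|/r)^{2K}$. Gaussian integration, together with $\sqrt v\,e^{-cv}\le(AK/v)^K$, gives

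$$\big|\sqrt{2\pi v}\,P_N-Q(1/v)\big|\le(AK/v)^K,\qquad Q(s)=\sum_{k<K}q_ks^k .$$

(iii) For complex $|s|\le1/(4AK)$, step (i) gives $|Q-1|\le1/3$, so $|\ln Q|\le1/2$. Cauchy's inequality now shows that $|a_k|\le(4AK)^k$ for $k<K$. On the disc of half the radius it also gives $|\ln Q+\sum_{k<K}a_ks^k|\le(4AK|s|)^K$. Setting $s=1/v$ and enlarging $A$ proves Eq. (6).

It remains to perform the *sum over $N$*. We have $n(x+z)-n(x)=v\,\partial_z\varphi$. By steps (i) and (iii), at a point where $v\ge AK$, both $G_K$ and $1/v$ continue analytically in $n$ to a disc of radius $cv$, and they vary there by at most $A$. Their $m$-th derivatives with respect to $n$, $m\ge1$, are thus bounded by $A\,m!/(cv)^m$. Also $|dv/dn|\le1$, because $|u'|\le u$.

Fix a threshold $V\ge AK$, and let $M_V$ be the length of the set of $n$ on which $v\le V+1$. Call a cell $[N,N+1]$ good if $v>V$ throughout it, and bad otherwise. On a bad cell $v\le V+1$, so there are at most $M_V$ bad cells. The first and last cells are bad, since $v\le\min(n,M-n)$. The good cells therefore form at most $M_V$ runs.

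On each run we insert Eq. (6) and apply the Euler–Maclaurin formula of order $K$ to $\sum_NG_K$. In the integral of Eq. (3) we write $\frac12\{n\}(1-\{n\})=\frac1{12}-\frac12B_2(\{n\})$ and integrate the oscillating part by parts $K$ times. The periodic Bernoulli functions obey $|B_m|\le m!$. The remainders are consequently at most $(AK/V)^K$ per cell. The end terms are at most $A\ln V$ per run, since $v\le V+1$ at the ends of a run.

Each bad cell contributes at most $A\ln V$, for three reasons.

1. An integer variable with mean $n$ has variance at least $\{n\}(1-\{n\})$. The cell's share of the integral in Eq. (3) is thus at most $1/2$.
2. If a sum of independent Bernoulli variables has an integer mean, that mean is its most probable value [9]. Chebyshev's inequality then gives $P_N\ge3/(16\sqrt v+4)$.
3. On the part of the cell where $v>V$, we have $|G_K|\le A\ln V$.

Collecting these estimates, we obtain our central result. *For every spectrum, every $T>0$, every $K\ge1$ and every $V\ge AK$,*

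$$\begin{gathered}\sum_{N=0}^M(F_N-E_N)=-\frac12\sum_{i,j}U(\epsilon_i-\epsilon_j)+T\int_{v>V}\Big(G_K+\frac1{12v}\Big)dn+TR,\\ |R|\le M\Big(\frac{AK}V\Big)^K+A\,M_V\ln V .\end{gathered}\tag{7}$$

We now take the *disorder average*. Let the levels form a stationary point process of unit density, without degeneracies and with finite second moments. We keep the levels in $[0,L]$, average Eq. (7), divide by $L$ and let $L\to\infty$. This is the "weak CE" of Ref. [6], in which $N$ is drawn from a broad range independently of the spectrum.

The quantity $Z_{\rm ex}=e^{-(F_N-E_N)/T}$ is the partition function of particle–hole excitations, and it increases as the window is widened. By monotone convergence the left side tends to $\mathcal F=-T\langle\ln Z_{\rm ex}\rangle$. In this average the highest occupied level is a typical level of the infinite spectrum (the Palm average).

On the right side $dn=\rho\,d\mu$, where $\rho=v/T$ is the thermally smoothed density of states. Choose $V=T/2$. As the ends of the window recede, $v$ increases to its limit and its derivatives converge. The integrands are dominated by $A\rho\ln(2+T\rho)$, which has a finite mean. Values of $\mu$ outside the window contribute an amount that is bounded in $L$. Hence, for $T\ge AK$,

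$$\begin{gathered}\mathcal F=\mathcal F_0+T\Big\langle\rho\Big(G_K+\frac1{12T\rho}\Big)\mathbf 1_{\rho>1/2}\Big\rangle+\mathcal R,\\ |\mathcal R|\le T\Big(\frac{AK}T\Big)^K+AT\ln T\;{\rm Prob}\big(\rho\le\tfrac34\big).\end{gathered}\tag{8}$$

The average on the right is an ordinary one at fixed $\mu$. The term $\mathcal F_0$ is the average pair sum. Let $S(t)$ be the Fourier transform of the connected density correlator, normalized to $S=1$ for Poisson levels. Let $g(y)=(\pi y/\sinh\pi y)^2$. The transform of $U$ is $[1-g(Tt)]/t^2$, so

$$\mathcal F_0=-\frac{\pi^2T^2}6+\int_0^\infty\frac{dt}{2\pi}\,S(t)\,\frac{g(Tt)-1}{t^2} .\tag{9}$$

This is the GCE value plus the thermal part of the Altshuler–Shklovskii term.

Suppose that ${\rm Prob}(\rho\le3/4)$ is exponentially small in $T$, as it is in both examples below. The choice $K=\lfloor T/(eA)\rfloor$ then gives $\mathcal R=O(e^{-cT/\Delta})$.

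To put the *families in closed form*, we assume that for some $0\le\alpha<1$ and all $m\ge1$ the number of levels $\mathcal N(I)$ in an interval $I$ obeys

$$\big\langle|\mathcal N(I)-|I||^m\big\rangle^{1/m}\le A_m(1+|I|)^\alpha .\tag{10}$$

Let $\delta=\rho-1$, evaluated at $\mu=0$. Integrate by parts against the level staircase and use Minkowski's inequality. This shows that each derivative $\delta^{(j)}$ is $O(T^{\alpha-1})$ in every $L^m$ norm. The same holds after any number of applications of $T\partial_T$. In particular, ${\rm Prob}(|\delta|\ge1/4)$ decays faster than any power of $T$.

We may therefore Taylor expand Eq. (8) in $\delta$ to any order and drop the restriction on $\rho$. Functions of $\rho$ are understood in this sense below. By stationarity, total derivatives average to zero.

The term containing $a_k$ is $T^{1-k}\langle\rho^{1-k}a_k\rangle$. It has no constant part, and its linear part is a total derivative, so it is $O(T^{2\alpha-1-k})$. Written with $\mu$-derivatives, it carries the factor $T^w$, $w=k+1$, which labels the families of Ref. [5]. From Eq. (5),

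$$a_1=-\frac{\rho''}{8\rho}+\frac{5\rho'^2}{24\rho^2},\qquad a_2=\frac{\rho''''}{48\rho}-\frac{\rho''^2}{12\rho^2}-\frac{7\rho'\rho'''}{48\rho^2}+\frac{25\rho'^2\rho''}{48\rho^3}-\frac{5\rho'^4}{16\rho^4} .$$

Put $X=\langle\rho''^2/\rho^3\rangle$ and $Y=\langle\rho'^4/\rho^5\rangle$. Integration by parts gives

$$\Big\langle\frac{\rho''}{\rho}\Big\rangle=\Big\langle\frac{\rho'^2}{\rho^2}\Big\rangle,\quad\Big\langle\frac{\rho'^2\rho''}{\rho^4}\Big\rangle=\frac{4Y}3,\quad\Big\langle\frac{\rho'\rho'''}{\rho^3}\Big\rangle=4Y-X,\quad\Big\langle\frac{\rho''''}{\rho^2}\Big\rangle=8Y-2X .$$

Taking $K$ large in Eq. (8), we arrive at

$$\begin{aligned}\mathcal F={}&\mathcal F_0+\frac T2\ln(2\pi T)+\frac1{12}+\frac T2\langle\rho\ln\rho\rangle+\frac1{12}\Big\langle\frac{\rho'^2}{\rho^2}\Big\rangle\\&+h\Big\langle\frac{\rho''^2}{48\rho^3}-\frac{5\rho'^4}{144\rho^5}\Big\rangle+O(T^{2\alpha-4}).\end{aligned}\tag{11}$$

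The three averages are the entire families $w=1,2,3$. The first is the relative entropy of the smoothed density of states, and is non-negative. As a check, take equidistant levels. Then $\delta$ is exponentially small and $\mathcal F_0\simeq-\pi^2T^2/6-1/24$. Equation (11) reproduces the asymptotics of the exact result $T\sum_{m\ge1}\ln(1-e^{-m/T})$ [2], including the constant.

For the higher families we shall need only the part quadratic in $\delta$. The series $G$ is the formal Gaussian expansion of $-\ln P_N$. To re-expand it in $\delta$, treat $\psi=v\varphi-Tz^2/2$ as a perturbation of a Gaussian weight with $\overline{z^2}=-h$. This gives $G=\frac12\ln(2\pi T)-\overline\psi-\frac12{\rm Var}\,\psi+O(\delta^3)$.

For a mode $\delta\propto e^{i\nu x}$ we have $\psi=-T(e^{i\nu z}-1-i\nu z)\delta/\nu^2$. With $s=h\nu^2$, the coefficient of its squared amplitude in $\langle\rho G\rangle$ is

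$$\frac{e^{s/2}-1}s-\frac{1-e^s+2se^{s/2}-s}{2s^2}=\frac{e^s-1-s}{2s^2}.$$

Thus the quadratic part of family $w=j+1$, which is the two-loop term of Ref. [5], is

$$\frac{T\,h^j}{2\,(j+2)!}\big\langle(\delta^{(j)})^2\big\rangle,\qquad\big\langle(\delta^{(j)})^2\big\rangle=\frac h\pi\int_0^\infty S(hy)\,y^{2j}g(y)\,dy .\tag{12}$$

The *heat capacity* is $C=-T\partial_T^2\mathcal F$, so we must show that the expansion can be differentiated. Measure energies from the highest occupied level. Then $\ln Z_{\rm ex}\le W(T)=\sum_je^{-|\epsilon_j|/T}$, and by Eq. (10) every moment of $W$ grows at most polynomially in $T$. By Markov's inequality, the excitation energy exceeds $2T[W(2T)+s]$ with thermal probability at most $e^{-s}$. Temperature derivatives of $\ln Z_{\rm ex}$ are combinations of cumulants of this energy. Hence $\partial_T^3\mathcal F=O(T^m)$ for some fixed $m$.

Each truncation of the Taylor-expanded series obeys such a bound too, with $m$ independent of the truncation. If its remainder is $O(T^{-J})$, second differences with step $T^{-J/3}$ bound the second derivative of the remainder by $O(T^{m-J/3})$. Here $J$ is arbitrary, and each differentiation lowers the bound on an individual term by one power of $T$. The series may therefore be differentiated twice, term by term.

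We now work out two examples.

*Wigner–Dyson statistics*, with Dyson index $b=1,2,4$. Equation (10) holds for every $\alpha>0$, and ${\rm Prob}(\rho\le3/4)$ is exponentially small [10]. For small $t>0$ the form factor is [11]

$$S(t)=\frac t{\pi b}+\frac{(b-2)t^2}{2\pi^2b^2}+\frac{(b-2)^2t^3}{4\pi^3b^3}+O(t^4).$$

All the integrals needed follow from $\int_0^\infty y^s\sinh^{-2}(\pi y)\,dy=4\Gamma(s+1)\zeta(s)/(2\pi)^{s+1}$. Equations (9) and (12) give

$$-T\partial_T^2\mathcal F_0=\frac{\pi^2T}3-\int_0^\infty\frac{dy}{2\pi}S(hy)\,\partial_y^2g=\frac{\pi^2T}3-\frac h{2\pi^2b}-\frac{(b-2)h^2}{12\pi^2b^2}-\frac{9\zeta(3)(b-2)^2h^3}{8\pi^6b^3}+O(h^4),$$

$$\frac T4\langle\delta^2\rangle+\frac1{12}\langle\delta'^2\rangle=\frac{3\zeta(3)h}{8\pi^4b}+\Big[\frac{b-2}{240\pi^2b^2}+\frac{5\zeta(5)}{8\pi^6b}\Big]h^2+O(h^3).$$

The third moment is $\langle\delta^3\rangle=O(h^4)$ [12]. By Eq. (10), all other $\delta$-dependent terms in Eq. (11) are $O(h^{3-\eta})$ for any $\eta>0$. With $\xi=\Delta/(\pi^2T)$ we find

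$$\begin{aligned}C={}&\frac{\pi^2T}{3\Delta}-\frac12-\frac\xi{2b}-\Big[\frac{3\zeta(3)}{4b}+\frac{\pi^2(b-2)}{12b^2}\Big]\xi^2\\&-\Big[\frac{15\zeta(5)}{4b}+\frac{\pi^4(b-2)}{40b^2}+\frac{9\zeta(3)(b-2)^2}{8b^3}\Big]\xi^3+O(\xi^{4-\eta}).\end{aligned}\tag{13}$$

The term $-1/2$ is known [2,5]. The terms $-\xi/2b$ and $-3\zeta(3)\xi^2/4b$ follow from Eq. (11) of Ref. [5]. They are printed in its Eqs. (17) and (18) with the opposite sign, and the second with $\pi^2$ in place of $\pi^4$. The other $\xi^2$ term is absent there. For $b=1$ it cancels about 90% of the SM–TD contribution.

For $b=2$ one can go further. The Fourier kernels of all cumulants of order three and higher are bounded and vanish near the origin [13]. The transform of the test function defining $\delta^{(j)}$ has modulus $|Tt|^j\sqrt{g(Tt)}$, so these cumulants are $O(e^{-cT})$. Wick's theorem thus applies to all orders. It follows that $C-\pi^2T/3\Delta$ has a complete expansion in $\xi$, whose coefficients are rational polynomials in odd zeta values.

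Up to exponentially small terms $\langle(\delta^{(j)})^2\rangle=m_jh^2$, with

$$m_0=\frac{3\zeta(3)}{4\pi^4},\quad m_1=\frac{15\zeta(5)}{4\pi^6},\quad m_2=\frac{315\zeta(7)}{8\pi^8},\quad m_3=\frac{2835\zeta(9)}{4\pi^{10}} .$$

By Eqs. (11) and (12), the families $w\ge1$ add to $\mathcal F$ the terms

$$\frac{m_0}4h+\frac{m_1}{12}h^2+\Big(\frac{m_2}{48}+\frac{m_0^2}8\Big)h^3+\Big(\frac{m_3}{240}+\frac{m_0m_1}4\Big)h^4+O(h^5).$$

The products of $m$'s lie beyond the two-loop approximation. Consequently

$$\begin{aligned}C_{b=2}={}&\frac{\pi^2T}{3\Delta}-\frac12-\frac\xi4-\frac{3\zeta(3)}8\xi^2-\frac{15\zeta(5)}8\xi^3-\frac{315\zeta(7)+27\zeta(3)^2}{32}\xi^4\\&-\frac{945\zeta(9)+225\zeta(3)\zeta(5)}{16}\xi^5+O(\xi^6).\end{aligned}\tag{14}$$

*Poisson statistics.* Here $\alpha=1/2$ [10] and $\mathcal F_0=-\pi^2T^2/6-T/2$. For $m\ge2$, the joint cumulant of $\delta^{(j_1)},\dots,\delta^{(j_m)}$ is $h^{m-1}\int\prod_iu^{(j_i)}dx$. These integrals follow from

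$$u'^2=u^2(1-4u),\qquad u''=u(1-6u),\qquad\int u^m\,dx=\frac{(m-1)!^2}{(2m-1)!}.$$

The families then contribute to $\mathcal F$ as follows, with errors $O(h^4)$.

| $w$ | $h^0$ | $h$ | $h^2$ | $h^3$ |
|---|---|---|---|---|
| 1 | $1/24$ | $1/1440$ | $1/15120$ | $11/1209600$ |
| 2 | | $1/360$ | $1/1680$ | $29/151200$ |
| 3 | | | $1/2016$ | $109/302400$ |
| 4 | | | | $1/7200$ |
| sum | $1/24$ | $1/288$ | $1/864$ | $121/172800$ |

The first three rows come from Eq. (11), and the fourth from Eq. (12). Differentiating twice,

$$C=\frac{\pi^2T}{3\Delta}-\frac12-\frac1{144}\Big(\frac\Delta T\Big)^2-\frac1{144}\Big(\frac\Delta T\Big)^3-\frac{121}{14400}\Big(\frac\Delta T\Big)^4+O\Big(\frac{\Delta^5}{T^5}\Big).\tag{15}$$

The two-loop diagrams with $w\le1$ contribute nothing to $C$ in this case. In Ref. [5] the Poisson corrections were stated to vanish with the inverse band width. Equation (15) shows that they survive for an infinite band, with the same power of $T$ as the SM–TD term for rigid spectra. One fifth of the leading coefficient comes from diagrams with more than two loops.

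To summarize, the difference between SM and TD for non-interacting electrons, averaged over $N$, is a series of local functionals of the smoothed density of states. Its error is bounded at every order and for every spectrum. Since Eq. (7) assumes nothing about the disorder, it also holds for a diffusive ring, uniformly in the flux. We have not evaluated the diffusive correlators, and we have not treated interactions. We do not claim that the series converges. For $T\lesssim\Delta$ only the exact sum rule (3) remains informative.

## References

[1] R. Kubo, J. Phys. Soc. Jpn. **17**, 975 (1962).

[2] R. Denton, B. Mühlschlegel, and D. J. Scalapino, Phys. Rev. B **7**, 3589 (1973).

[3] A. Schmid, Phys. Rev. Lett. **66**, 80 (1991); F. von Oppen and E. K. Riedel, *ibid.* **66**, 84 (1991); B. L. Altshuler, Y. Gefen, and Y. Imry, *ibid.* **66**, 88 (1991).

[4] Y. Alhassid, G. F. Bertsch, and L. Fang, arXiv:nucl-th/0303040; N. K. Kuzmenko and V. M. Mikhajlov, arXiv:cond-mat/0404299; K. N. Nesterov and Y. Alhassid, Phys. Rev. B **87**, 014515 (2013).

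[5] A. Kamenev and Y. Gefen, arXiv:cond-mat/9607216.

[6] A. Kamenev and Y. Gefen, arXiv:cond-mat/9702208.

[7] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[8] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, 1974). The expression for $q_k$ is Perron's formula. At fixed order, Eq. (6) is the classical local Edgeworth expansion; see V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975).

[9] J. N. Darroch, Ann. Math. Statist. **35**, 1317 (1964).

[10] For $b=2$, $\mathcal N(I)$ is distributed as a sum of independent Bernoulli variables [J. B. Hough *et al.*, Probab. Surv. **3**, 206 (2006)], with variance $O(\ln(2+|I|))$ [11]. Bernstein's inequality gives Eq. (10) for any $\alpha>0$. It also gives a probability $O(e^{-c|I|})$ for a deviation by a fixed fraction of $|I|$.

Alternate levels of two superposed independent $b=1$ spectra form a $b=2$ spectrum [J. Gunson, J. Math. Phys. **3**, 752 (1962)]. A one-sided deviation by $s$ for $b=1$ thus has probability at most the square root of that of a deviation by $s-1$ for $b=2$. Alternate levels of one $b=1$ spectrum form a $b=4$ spectrum [M. L. Mehta and F. J. Dyson, *ibid.* **4**, 713 (1963)]. Both bounds therefore extend to $b=1,4$. For Poisson levels they are elementary, with $\alpha=1/2$.

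Finally, bound $u$ from below by a finite step function with integral $0.9$. Then $\rho\le3/4$ forces a deficit of at least $1/6$ of the mean count in one of finitely many intervals of length proportional to $T$.

[11] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[12] For $b=2$ see [13]. For $b=1,4$ we use Dyson's cluster functions [Commun. Math. Phys. **19**, 235 (1970)]. The kernel of the third cumulant, at $t_1+t_2+t_3=0$, is $S_3=1-\sum_i[1-S(t_i)]+2y_3$, where

$$y_3=\int\frac{dp}{2\pi}\,\tfrac12{\rm tr}\,\sigma(p_1)\sigma(p_2)\sigma(p_3),\qquad(p_1,p_2,p_3)=(p,\,p+t_1,\,p+t_1+t_2).$$

Let $\tau=\max|t_i|=\frac12\sum|t_i|$ be small.

For $b=1$, $\sigma=\begin{pmatrix}1&ip\\0&1\end{pmatrix}$ if $|p|<\pi$, and $\sigma=\begin{pmatrix}0&0\\i/p&0\end{pmatrix}$ otherwise. The half-trace is $1$ when all $p_i$ lie inside, on a set of length $2\pi-\tau$. It is $-1+O(\tau)$ when exactly one lies outside, on a set of length $\tau$. Elsewhere it vanishes.

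For $b=4$, $\sigma=\frac12\begin{pmatrix}1&ip\\1/(ip)&1\end{pmatrix}$ if $|p|<2\pi$, and $\sigma=0$ otherwise. The half-trace is $\frac12+\frac1{16}\sum_{i\ne j}(p_i-p_j)/p_j$ on an interval of length $4\pi-\tau$. The principal value integral of the sum is $O(\tau^2)$.

In both cases $y_3=1-\tau/(\pi b)+O(\tau^2)$, so the linear terms cancel and $S_3=O(\tau^2)$. Away from the origin $S_3$ is bounded, apart from logarithmic singularities. Integrating it against $\prod_i\sqrt{g(Tt_i)}$ gives $\langle\delta^3\rangle=O(h^4)$. The same bound holds after applying powers of $T\partial_T$.

[13] A. Soshnikov, Ann. Probab. **28**, 1353 (2000), arXiv:math/9908063, Eq. (2.8) and the Main Combinatorial Lemma. The sine-kernel form of the cumulant formula is due to H. Spohn; see Remarks 3 and 4 there.
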